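\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\NP}{{\sf NP}}
\newcommand{\stc}{{\rm stc}}

\begin{document}

\title{A Polynomial-Time Algorithm for Finding Spanning~Trees of Congestion Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one can decide in time $O(n^7)$ whether a connected $n$-vertex graph has a spanning tree of congestion at most~$4$. The same question for congestion at most $k$ was known to be solvable in linear time for $k\leq 3$ and to be \NP-complete for every fixed $k\geq 5$, so this settles the last open case. We also prove that the question can be answered in polynomial time for $(k-1)$-edge-connected graphs, even if $k$ is part of the input. The best earlier result of this kind required $k$-edge-connectivity.
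\end{abstract}

\section{Introduction}\label{s-intro}

Congestion measures how well a graph can be routed along one of its spanning trees. Let $T$ be a spanning tree of a connected graph $G$, and let $e$ be an edge of $T$. The {\it congestion} of $e$ is the number of edges of $G$, including $e$, that join the two components of $T-e$. The congestion of $T$ is the largest congestion of its edges, and the {\it spanning tree congestion} $\stc(G)$ is the smallest congestion of a spanning tree of $G$.

Simonson~\cite{Simonson87} studied this parameter in 1987 as a variant of cutwidth, and Ostrovskii~\cite{Ostrovskii04} gave it its present name. L\"owenstein~\cite{Lowenstein10} proved that computing it is \NP-hard. Much of the later work concerns the following two questions.
\begin{itemize}
\item[(1)] For which fixed $k$ can one test in polynomial time whether $\stc(G)\leq k$?
\item[(2)] Which assumptions on $G$ make this test easy?
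\end{itemize}
In 2010, Otachi, Bodlaender and van Leeuwen~\cite{OtachiBL10} gave a linear-time algorithm for $k\leq 3$ and proved \NP-completeness for $k\geq 10$. Bodlaender, Fomin, Golovach, Otachi and van Leeuwen~\cite{BodlaenderFGOL12} lowered the second bound to~$8$. Luu and Chrobak~\cite{LuuC25} lowered it to~$5$, which left $k=4$ as the only open case of~(1). To our knowledge this case has remained open; see~\cite{HershkowitzH26} for a recent summary of the known hardness results.

As for~(2), the test takes linear time for every fixed $k$ on apex-minor-free graphs, on graphs of bounded treewidth and on graphs of bounded degree~\cite{BodlaenderFGOL12}. If $k$ is part of the input, then the problem is {\sf W[1]}-hard when parameterized by treewidth, as shown by Lampis et al.~\cite{LampisMNOVV25}, and \NP-complete on proper interval graphs, as shown by Otachi~\cite{Otachi26}. Atalig et al.~\cite{AtaligCDKLSZ26} proved \NP-hardness for graphs of maximum degree~$3$. They also gave a polynomial-time algorithm for testing whether a $k$-edge-connected graph $G$ satisfies $\stc(G)\leq k$.

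\subsection{Our Results}\label{s-our}

First, in Section~\ref{s-four}, we give a polynomial-time algorithm for $k=4$. This completes the answer to question~(1): the test is polynomial-time solvable if $k\leq 4$ and \NP-complete if $k\geq 5$.

Our reduction step resembles the kernelization of Cochefert, Couturier, Golovach, Kratsch and Paulusma~\cite{CochefertCGKP16} for sparse square roots. They delete parts of the graph that are attached by small separators, and they preserve the effect of these parts by labeling some remaining edges as required or blocked. In particular, their path reduction rule turns such a part into a labeled edge. They then solve the labeled problem on what is left. We do the same with parts that are attached by two edges, and our labels are edge capacities. We follow them in stating a labeled problem with blocked edges.

In our setting the reduced graph need not be small, but it is $3$-edge-connected. We solve the labeled problem on it by dynamic programming over the cuts of size at most~$4$. Each step has to partition a vertex set into subtrees hanging from a given vertex. This is an exact cover problem, and the main part of the proof reduces it to bipartite matching.

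Second, in Section~\ref{s-high}, we show that $\stc(G)\leq k$ can be tested in polynomial time whenever $G$ is $(k-1)$-edge-connected, with $k$ part of the input. This extends the result of Atalig et al.~\cite{AtaligCDKLSZ26}, at the cost of a larger running time. Since $\stc(G)$ is at least the edge connectivity $\lambda$ of $G$, we can thus tell whether $\stc(G)$ is $\lambda$, $\lambda+1$, or larger.

Three further ingredients have predecessors. Luu and Chrobak~\cite{LuuC25} used two-terminal gadgets to simulate edges that behave differently inside and outside the tree; our reduction rule goes in the opposite direction. Dynamic programming over cuts is used in~\cite{AtaligCDKLSZ26}, where only minimum cuts are needed. The way in which cuts of sizes $\lambda$ and $\lambda+1$ cross was studied by Dinitz and Nutov~\cite{DinitzN95}; we prove the few facts of this kind that we need.

Section~\ref{s-open} contains two open problems.

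\subsection{Preliminaries}\label{s-prelim}

Graphs are finite, undirected and loopless. The input graphs of our two theorems are simple. All other graphs may have parallel edges.

Let $G=(V_G,E_G)$ be a graph. For $X\subseteq V_G$, we write $G[X]$ for the subgraph induced by $X$ and $\partial(X)$ for the set of edges with exactly one end in $X$. We let $d(X)=|\partial(X)|$. For disjoint sets $X$ and $Y$, we write $d(X,Y)$ for the number of edges between them. Then
\begin{equation}\label{e-union}
d(X\cup Y)=d(X)+d(Y)-2d(X,Y).
\end{equation}
In particular, if a set $X$ is partitioned into $X_1,\ldots,X_t$, then $d(X)$ has the same parity as $d(X_1)+\cdots+d(X_t)$. For arbitrary sets $X$ and $Y$ we have the submodular inequality
\begin{equation}\label{e-sub}
d(X\cap Y)+d(X\cup Y)\leq d(X)+d(Y).
\end{equation}
Two sets {\it meet} if their intersection is nonempty. The graph $G$ is {\it $\lambda$-edge-connected} if $d(X)\geq\lambda$ for every nonempty proper subset $X$ of $V_G$. So a one-vertex graph is $\lambda$-edge-connected for all $\lambda$.

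For an edge $e$ of a rooted tree $T$, we let $D_T(e)$ be the vertex set of the component of $T-e$ that does not contain the root. If $T$ spans $G$, then the congestion of $e$ is $d(D_T(e))$.

We need the following bound of Henzinger and Williamson.

\begin{lemma}[\cite{HenzingerW96}]\label{l-hw}
A connected $n$-vertex graph, possibly with parallel edges, whose minimum cut has size $\lambda$ has $O(n^2)$ cuts of size less than $3\lambda/2$.
\end{lemma}

\section{The Congestion Four Problem}\label{s-four}

In this section we consider the problem

\medskip
\noindent
{\sc $4$-Spanning Tree Congestion}\\
{\it Input:} a connected simple graph $G$.\\
{\it Question:} is $\stc(G)\leq 4$?

\medskip
\noindent
Our main result is as follows.

\begin{theorem}\label{t-four}
{\sc $4$-Spanning Tree Congestion} can be solved in time $O(n^7)$ on graphs with $n$ vertices.
\end{theorem}

The proof passes through a labeled variant.

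\medskip
\noindent
{\sc Spanning Tree Congestion with Labels}\\
{\it Input:} a connected graph $G$, an integer $k$ and a function $c\colon E_G\to\{0,\ldots,k\}$.\\
{\it Question:} is there a spanning tree of $G$ in which every tree edge $e$ has congestion at most $c(e)$?

\medskip
\noindent
We call such a tree a {\it solution} of $(G,k,c)$, and we call $c(e)$ the {\it capacity} of $e$. An edge of capacity~$0$ is {\it blocked}. It belongs to no solution, but it still contributes to the congestion of tree edges. The unlabeled problem is the case in which all capacities are equal to $k$.

Section~\ref{s-structural} collects facts about small cuts and sets up the dynamic program. Section~\ref{s-reduction} reduces the case $k=4$ to labeled instances that are $3$-edge-connected. Section~\ref{s-solving} solves these instances, and Section~\ref{s-time} bounds the running time.

\subsection{Structural Results}\label{s-structural}

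We state the results of this subsection for general $k$, because Section~\ref{s-high} uses them too. Let $(G,k,c)$ be an instance in which $k\geq 4$ and $G$ is $(k-1)$-edge-connected with $n$ vertices and $m$ edges. A nonempty proper subset $X$ of $V_G$ is {\it light} if $d(X)\leq k$, and {\it tight} if $d(X)=k-1$.

\begin{lemma}\label{l-list}
There are $O(n^2)$ light sets, and they can be listed in time $O(kn^3m)$.
\end{lemma}

\begin{proof}
The bound follows from Lemma~\ref{l-hw}, as $k<3(k-1)/2$. To list the sets, we place the vertices one at a time, in a fixed order, inside or outside the set. We discard a partial placement if there are more than $k$ edge-disjoint paths between its two sides. This test takes time $O(km)$. At most $2n+1$ partial placements have an empty side. By Menger's theorem, every other partial placement that we keep extends to a light set. Hence we perform $O(n^3)$ tests.
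\end{proof}

For a proper subset $Z$ of $V_G$, a {\it region} of $Z$ is an inclusion-maximal light subset of $Z$.

\begin{lemma}\label{l-uncross}
Let $Z$ be a proper subset of $V_G$.
\begin{itemize}
\item[i)] The maximal tight subsets of $Z$ are pairwise disjoint, and a region of $Z$ contains every tight subset of $Z$ that it meets.
\item[ii)] If a light set is partitioned into nonempty sets $P_1$ and $P_2$, then $d(P_1,P_2)\geq (k-2)/2$.
\item[iii)] If distinct regions $A$ and $B$ of $Z$ meet, then $A\cap B$ is tight and $d(A\setminus B)=2d(A\cap B,A\setminus B)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), suppose that a tight set $X\subseteq Z$ meets a light set $Y\subseteq Z$. Then $d(X\cap Y)\geq d(X)$, so~(\ref{e-sub}) gives $d(X\cup Y)\leq d(Y)$. Thus $X\cup Y$ is light, and it is tight if $Y$ is tight. Both claims follow.

For ii), equation~(\ref{e-union}) gives $2d(P_1,P_2)\geq 2(k-1)-k$.

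For iii), we have $d(A\cup B)\geq k+1$ by maximality, and $d(A\cap B)\geq k-1$. By~(\ref{e-sub}), both are equalities and $d(A)=d(B)=k$. Now apply~(\ref{e-union}) to $A\cap B$ and $A\setminus B$.
\end{proof}

We next describe the dynamic program. For $s\in S\subseteq V_G$, the pair $(S,s)$ is {\it good} if $G[S]$ has a spanning tree $T$, rooted at $s$, with $d(D_T(e))\leq c(e)$ for all $e\in E_T$. Here $d$ refers to the whole graph $G$. We call $T$ a {\it witness}. Fix a vertex $r$. Then $(G,k,c)$ has a solution if and only if $(V_G,r)$ is good.

Given $(S,s)$, let $W=S\setminus\{s\}$. A set $P\subseteq W$ is a {\it branch} if there is an edge $h=sp$ with $p\in P$ such that $d(P)\leq c(h)$ and $(P,p)$ is good. We call $h$ a {\it stem} of $P$. Every branch is light and induces a connected subgraph. A subset of $W$ is {\it coverable} if it is a union of pairwise disjoint branches; the empty set is coverable. Deleting $s$ from a witness, or conversely joining witnesses to $s$ by their stems, gives the following.

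\begin{observation}\label{o-cover}
The pair $(S,s)$ is good if and only if $W$ is coverable.
\end{observation}

Call $(S,s)$ {\it relevant} if $(S,s)=(V_G,r)$, or if $S$ is light and $s$ is an end of an edge of $\partial(S)$. There are $O(kn^2)$ relevant pairs. If $P$ is a branch for $(S,s)$ with stem $sp$, then $(P,p)$ is relevant and $|P|<|S|$. We process the relevant pairs in order of increasing $|S|$. When we reach $(S,s)$, we know all its branches and their stems, and it remains to decide whether $W$ is coverable. We call this the {\it covering step}.

\subsection{Construction of the Reduced Instance}\label{s-reduction}

Let $k=4$, and let $G$ be $2$-edge-connected but not $3$-edge-connected.

The idea of the reduction is as follows. A part of $G$ that is attached by two edges can affect the rest of a solution in two ways. If the tree does not pass through it, then it sends some load between its two points of attachment, just as a bundle of parallel non-tree edges would. If the tree does pass through it, then it acts as a tree edge of limited capacity. We compute the smallest possible load and the largest possible capacity, and we replace the part by labeled edges.

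Let $X$ be a set with $d(X)=2$, and let $Y=V_G\setminus X$. Write $\partial(X)=\{e_1,e_2\}$, where $e_i=x_iy_i$ with $x_i\in X$ and $y_i\in Y$. For $j\geq 1$, let $G_X^j$ be obtained from $G[X]$ by adding $j$ {\it new} edges between $x_1$ and $x_2$; if $x_1=x_2$, then nothing is added. Define $G_Y^j$ in the same way.

\begin{lemma}\label{l-types}
Every spanning tree $T$ of $G$ is of one of the following types.
\begin{itemize}
\item[i)] Both $T[X]$ and $T[Y]$ are connected. Then $T$ contains exactly one of $e_1,e_2$, and this edge has congestion~$2$. The other edges of $T$ have the same congestion as in the spanning trees $T[X]$ of $G_X^1$ and $T[Y]$ of $G_Y^1$.
\item[ii)] $T[X]$ is connected, and $T[Y]$ has two components, with vertex sets $Y_1\ni y_1$ and $Y_2\ni y_2$. Let $\ell=d(Y_1,Y_2)$. Then $\ell\geq 1$, and $e_1,e_2$ are edges of $T$ of congestion $\ell+1$. The other edges of $T$ have the same congestion as in the spanning trees $T[X]$ of $G_X^\ell$ and $T[Y]+g$ of $G_Y^1$, where $g$ is the new edge. In the latter tree, $g$ has congestion $\ell+1$.
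\item[iii)] Statement ii) holds with the roles of $X$ and $Y$ exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting $e_1$ and $e_2$ from $T$ leaves two or three components, which gives the three types.

Consider type i), say with $e_1\in E_T$. The congestion of $e_1$ is $d(X)=2$. For an edge $h$ of $T[X]$, let $Z$ be the side of $T[X]-h$ that does not contain $x_1$. In both $G$ and $G_X^1$, the congestion of $h$ is $d(Z,X\setminus Z)$, plus~$1$ if $x_2\in Z$. The edges of $T[Y]$ are treated in the same way.

Consider type ii). The congestion of $e_i$ is $d(Y_i)=\ell+1$, and so is that of $g$. As $G$ is $2$-edge-connected, $\ell\geq 1$. Let $h$ be an edge of $T[X]$, and let $Z$ be a side of $T[X]-h$. In both $G$ and $G_X^\ell$, the congestion of $h$ is $d(Z,X\setminus Z)$, plus~$\ell$ if $h$ separates $x_1$ from $x_2$. Finally, let $h$ be an edge of $T[Y_i]$, and let $Z$ be the side of $T[Y_i]-h$ that does not contain $y_i$. In both $G$ and $G_Y^1$, the congestion of $h$ is $d(Z,Y\setminus Z)$.
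\end{proof}

In the following rule, edges that are not new keep their capacities.

\medskip
\noindent
{\bf Two-Cut Reduction Rule}
\begin{enumerate}
\item Find a smallest set $X$ with $d(X)=2$. Name the edges of $\partial(X)$ so that $c(e_1)\leq c(e_2)$.
\item If $c(e_2)\leq 1$, then reject.
\item For $j\in\{1,2,3\}$, let ${\cal A}_j$ be the instance on $G_X^1$ in which the new edge has capacity $\min\{c(e_1),j+1\}$, and let ${\cal B}_j$ be the instance on $G_X^j$ in which the new edges are blocked. Solve these six instances.
\item If no ${\cal A}_j$ has a solution, then reject. Otherwise let $w$ be the smallest $j$ for which ${\cal A}_j$ has a solution.
\item Let $\gamma$ be the largest value $j+1\leq c(e_1)$ for which ${\cal B}_j$ has a solution. If there is no such value, let $\gamma=0$.
\item Replace $G$ by $G_Y^w$, and give the new edges capacity $\gamma$.
\end{enumerate}

\begin{lemma}\label{l-rule}
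The graphs in step~3 are $3$-edge-connected. If the rule rejects, then $(G,4,c)$ has no solution. Otherwise $G_Y^w$ is $2$-edge-connected and has at most $|E_G|$ edges, and the new instance has a solution if and only if $(G,4,c)$ has one.
\end{lemma}

\begin{proof}
Every cut of $G_X^j$ has a side $Z$ that contains at most one end of the edges $e_1,e_2$, counted with multiplicity. The size of this cut is at least the value $d(Z)$ in $G$. This value is at least~$3$ by the choice of $X$. The same argument shows that $G_Y^w$ is $2$-edge-connected. If $|X|=1$, then $w=1$. If $|X|\geq 2$, then step~6 deletes at least three edges. Hence the number of edges does not grow.

Observe that a solution of any ${\cal B}_j$ is a solution of ${\cal A}_1$, because removing non-tree edges increases no congestion. Consequently,
\begin{equation}\label{e-gamma}
\gamma>0 \quad\mbox{implies}\quad w=1.
\end{equation}

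First suppose that $(G,4,c)$ has a solution $T$. One of $e_1,e_2$ lies in $T$ and has congestion at least~$2$, so step~2 does not reject. We go through the types of Lemma~\ref{l-types}. In each case we see that step~4 does not reject and that the new instance has a solution.

\medskip
\noindent
{\bf Case 1.} $T$ is of type i). Then $T[X]$ solves ${\cal A}_1$. So $w=1$, and $T[Y]$ solves the new instance.

\medskip
\noindent
{\bf Case 2.} $T$ is of type ii). Then $\ell+1\leq c(e_1)\leq 4$, and $T[X]$ solves ${\cal B}_\ell$ and hence ${\cal A}_1$. So $w=1$ and $\gamma\geq\ell+1$, and $T[Y]+g$ solves the new instance.

\medskip
\noindent
{\bf Case 3.} $T$ is of type iii). Again $\ell+1\leq c(e_1)\leq 4$. Now $T[X]$ together with the new edge solves ${\cal A}_\ell$, so $w\leq\ell$. The tree $T[Y]$ respects the capacities in $G_Y^\ell$, and hence also in $G_Y^w$.

\medskip
Now suppose that the new instance has a solution $T_Y$.

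Assume that $T_Y$ contains a new edge $g$. Then $\gamma>0$, and $w=1$ by~(\ref{e-gamma}). Let $\ell+1\leq\gamma$ be the congestion of $g$, and let $T_X$ be a solution of ${\cal B}_{\gamma-1}$. The edges of $T_X$ and $T_Y-g$ form, with $e_1$ and $e_2$, a spanning tree of type ii). It is a solution, as $\ell\leq\gamma-1$ and $\gamma\leq c(e_1)$.

Assume that $T_Y$ contains no new edge, and let $T_X$ be a solution of ${\cal A}_w$. If $T_X$ contains no new edge, then joining $T_X$ to $T_Y$ by $e_2$ gives a solution of type i), as $c(e_2)\geq 2$ and $w\geq 1$. Otherwise the new edge $f$ of $T_X$ has congestion $\ell+1\leq\min\{c(e_1),w+1\}$. The edges of $T_X-f$ and $T_Y$ then form, with $e_1$ and $e_2$, a spanning tree of type iii). It is a solution, as $\ell\leq w$ and $\ell+1\leq c(e_1)$.
\end{proof}

\subsection{Solving the Labeled Variant}\label{s-solving}

Let $k=4$, and let $G$ be $3$-edge-connected. We carry out the covering step for a relevant pair $(S,s)$ with $W=S\setminus\{s\}\neq\emptyset$. All regions in this subsection are regions of $W$. If some vertex of $W$ lies in no region, then $W$ is not coverable. So we assume that this is not the case.

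To see why matching appears, think of a graph in which all vertices of $W$ have degree~$3$. A neighbor of $s$ is a light set, and it stays light if we add one adjacent vertex. If these are the only branches, then we must match the non-neighbors of $s$ to distinct neighbors of $s$. We show that the general case behaves in much the same way once certain sets, called blocks, take the place of vertices.

A region is {\it split} if it is the union of two disjoint tight sets. A {\it block} is a region that is not split, or a maximal tight subset of $W$ that is contained in no such region. Note that a block $B$ with $d(B)=4$ is not the union of two disjoint tight sets. A branch is {\it crossing} if it is contained in no block.

\begin{lemma}\label{l-blocks}
The blocks form a partition of $W$. Every crossing branch is the union of two tight sets that lie in different blocks and are joined by exactly one edge.
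\end{lemma}

\begin{proof}
Let $A$ and $B$ be distinct regions that meet. By Lemma~\ref{l-uncross}~iii), $A\cap B$ is tight, so $d(A\cap B,A\setminus B)+d(A\cap B,B\setminus A)\leq 3$. Both terms are positive by Lemma~\ref{l-uncross}~ii). Hence one of them, say the first, equals~$1$. Then $d(A\setminus B)=3$ by Lemma~\ref{l-uncross}~iii), so $A$ is split. Thus the regions that are not split are pairwise disjoint. Together with Lemma~\ref{l-uncross}~i), this shows that the blocks are pairwise disjoint.

Every tight subset of $W$ lies in a maximal one, and hence in a block. Every vertex of $W$ lies in a region, which is either a block or a union of two tight sets. So the blocks cover $W$.

Let $P$ be a crossing branch, and let $A$ be a region containing $P$. Then $A$ is split, say into tight sets $A_1$ and $A_2$. These sets lie in different blocks, and $P$ meets both. By~(\ref{e-union}), $d(A)=6-2d(A_1,A_2)$, so $d(A_1,A_2)=1$. As $G[P]$ is connected, exactly one edge joins $P\cap A_1$ to $P\cap A_2$. Hence $d(P\cap A_1)+d(P\cap A_2)=d(P)+2\leq 6$, and both sets are tight.
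\end{proof}

A {\it link} is an edge between two different blocks. We write $L(B)$ for the set of links with an end in the block $B$. Consider a crossing branch together with one of its stems. Write the branch as $X\cup Y$ according to Lemma~\ref{l-blocks}, where the stem ends in $X$, and let $e$ be the link between $X$ and $Y$. We call $X$ an {\it $e$-supplier} and $Y$ an {\it $e$-receiver}.

The next lemma shows that a supplier and a receiver can be chosen independently of each other.

\begin{lemma}\label{l-exchange}
Every $e$-supplier $X$ is a branch. If $Y'$ is an $e$-receiver that does not lie in the same block as $X$, then $X\cup Y'$ is a branch.
\end{lemma}

\begin{proof}
Let $X$ arise from the crossing branch $X\cup Y$ with stem $h=sp$, and let $T$ be a witness for $(X\cup Y,p)$. Write $e=uv$ with $u\in X$. As $e$ is the only edge between $X$ and $Y$, it lies in $T$, we have $D_T(e)=Y$, and $T_X=T[X]$ is a tree rooted at $p$.

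Let $f$ be an edge of $T_X$, and let $D=D_{T_X}(f)$. If $u\notin D$, then $D_T(f)=D$. If $u\in D$, then $D_T(f)=D\cup Y$, and $d(D\cup Y)=d(D)+3-2$. Therefore
\begin{equation}\label{e-slack}
c(f)\geq d(D)\ \mbox{ if } u\notin D,\qquad\qquad c(f)\geq d(D)+1\ \mbox{ if } u\in D.
\end{equation}
Moreover, $c(h)\geq d(X\cup Y)=4$. So $X$ is a branch with stem $h$ and witness $T_X$.

The set $Y'$ contains an end of $e$ and does not lie in the block of $u$. Hence it contains $v$. Take a witness for the crossing branch from which $Y'$ arises. As above, $Y'$ is the set of vertices below $e$ in this witness. Thus $c(e)\geq d(Y')=3$, and $(Y',v)$ has a witness $T'$. Join $T'$ to $T_X$ by $e$. For every $D\subseteq X$ with $u\in D$, equation~(\ref{e-union}) gives $d(D\cup Y')\leq d(D)+1$. By~(\ref{e-slack}), the resulting tree is a witness for $(X\cup Y',p)$. Taking $D=X$ gives $d(X\cup Y')\leq 4\leq c(h)$. So $X\cup Y'$ is a branch.
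\end{proof}

A {\it tiling} of a block $B$ is a partition of $B$ into {\it tiles}, each of which is given exactly one role: it is a branch, or an $e$-supplier for a specified link $e$, or an $e$-receiver for a specified link $e$. The {\it pattern} of the tiling is the pair $(I,O)$, where $I\subseteq L(B)$ consists of the links specified for its receivers and $O\subseteq L(B)$ consists of those specified for its suppliers. The patterns of $B$ are the patterns of its tilings.

We let a branch tile {\it own} one of its stems, a receiver own its link, and a supplier own both its link and one of its stems. All these edges lie in $\partial(B)$ and have an end in the tile that owns them. So different tiles own different edges, and a tiling has at most four tiles.

Let $e$ be a link between blocks $B$ and $B'$. Patterns $(I_B,O_B)$ of $B$ and $(I_{B'},O_{B'})$ of $B'$ {\it agree} on $e$ if $e\in I_B$ implies $e\in O_{B'}$, and $e\in I_{B'}$ implies $e\in O_B$.

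\begin{lemma}\label{l-patterns}
The set $W$ is coverable if and only if one can choose a pattern for every block so that the chosen patterns agree on all links.
\end{lemma}

\begin{proof}
Given a partition of $W$ into branches, fix a stem of each branch and cut every crossing branch into its supplier and its receiver. This gives tilings whose patterns agree on all links.

Conversely, take tilings whose patterns agree on all links. Merge every $e$-receiver with the $e$-supplier at the other end of $e$. No supplier is used twice, as it has only one specified link. By Lemma~\ref{l-exchange}, the merged sets and the unused suppliers are branches. Together with the branch tiles they partition $W$.
\end{proof}

A block with at least three links is a {\it junction}. Arbitrary constraints at junctions would make the choice of patterns \NP-hard. However, parity leaves very few possibilities.

\begin{lemma}\label{l-junction}
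Let $(I,O)$ be a pattern of a junction $B$. Then $O=\emptyset$. Moreover, if $I\neq L(B)$, then $|L(B)|=3$, and either $d(B)=3$ and $|I|=1$, or $d(B)=4$ and $|I|\in\{0,2\}$.
\end{lemma}

\begin{proof}
Take a tiling with pattern $(I,O)$. Every tile $X$ has $d(X)\in\{3,4\}$, so the number of tight tiles has the same parity as $d(B)$.

\medskip
\noindent
{\bf Case 1.} $d(B)=3$. All edges of $\partial(B)$ are links, so no tile owns a stem. Hence all tiles are receivers. They are tight, so there are one or three of them.

\medskip
\noindent
{\bf Case 2.} $d(B)=4$ and all tiles are tight. The number of tiles is even. It is not two, as $B$ is not split. So there are four tiles, and each of them owns exactly one edge of $\partial(B)$. Hence no tile is a supplier, and every link is owned by a receiver. Thus $I=L(B)$.

\medskip
\noindent
{\bf Case 3.} $d(B)=4$ and some tile is not tight. This tile is a branch and owns a stem. The other three edges of $\partial(B)$ are links. Hence all other tiles are receivers. Their number is even, so it is zero or two.
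\end{proof}

We now express the needs of a junction $B$ as a list of subsets of $L(B)$, called its {\it demands}. Let ${\cal I}$ be the family of sets $I$ for which $(I,\emptyset)$ is a pattern of $B$, and suppose that ${\cal I}\neq\emptyset$. Let ${\cal I}_0$ consist of the inclusion-minimal members of ${\cal I}$. By Lemma~\ref{l-junction}, one of the following cases applies.
\begin{itemize}
\item ${\cal I}_0$ has a single member $I$, possibly empty. The demands are the sets $\{e\}$ with $e\in I$.
\item ${\cal I}_0$ consists of two or three singletons. The only demand is their union.
\item ${\cal I}_0=\{\{e,f\},\{e,g\}\}$. The demands are $\{e\}$ and $\{f,g\}$.
\item ${\cal I}_0$ consists of all three pairs in $L(B)$, where $|L(B)|=3$. The demands are two copies of $L(B)$.
\end{itemize}
Checking the four cases gives the following.

\begin{observation}\label{o-demands}
A set $J\subseteq L(B)$ contains a member of ${\cal I}$ if and only if $J$ contains a system of distinct representatives for the demands of $B$.
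\end{observation}

It remains to deal with the other blocks. Consider the graph whose vertices are the blocks that are not junctions and whose edges are the links between them. Its components are paths and cycles, where a single block counts as a path and two parallel links count as a cycle. We call these components {\it chains}. A link between a block of a chain $C$ and a junction is an {\it outer link} of $C$. Every chain has at most two outer links.

A set $J$ of outer links of $C$ is {\it available} if one can choose a pattern $(I_B,O_B)$ for each block $B$ of $C$ so that
\begin{itemize}
\item[i)] the patterns agree on all links between blocks of $C$;
\item[ii)] no outer link belongs to any of the sets $I_B$;
\item[iii)] every link of $J$ belongs to one of the sets $O_B$.
\end{itemize}
Each block of $C$ has a bounded number of patterns, and only consecutive blocks constrain each other. So availability can be tested in linear time by one pass along $C$ for each pattern of its first block. Every subset of an available set is available.

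We define the {\it offers} of $C$ as follows. If $C$ has two outer links $e,f$ and $\{e,f\}$ is available, then the offers are $\{e\}$ and $\{f\}$. Otherwise $C$ has one offer, namely the possibly empty set of outer links $e$ for which $\{e\}$ is available. The offers of all chains are pairwise disjoint.

\begin{observation}\label{o-offers}
Suppose that $\emptyset$ is available for $C$. Then a set of outer links of $C$ is available if and only if its members lie in pairwise different offers of $C$.
\end{observation}

We can now state the covering step.

\medskip
\noindent
{\bf Covering Procedure}
\begin{enumerate}
\item Compute the regions. If they do not cover $W$, then reject.
\item Compute the blocks and their patterns. If some block has no pattern, then reject.
\item Compute the chains. If $\emptyset$ is not available for some chain, then reject.
\item Form the bipartite graph $M$ on the demands of all junctions and the offers of all chains, in which a demand is adjacent to an offer if they share a link.
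\item Accept if $M$ has a matching that saturates the demands, and reject otherwise.
\end{enumerate}

\begin{lemma}\label{l-procedure}
The covering procedure accepts if and only if $W$ is coverable.
\end{lemma}

\begin{proof}
First suppose that $W$ is coverable. Then step~1 does not reject. By Lemma~\ref{l-patterns}, there are patterns $(I_B,O_B)$ that agree on all links, so step~2 does not reject. By Lemma~\ref{l-junction}, $O_B=\emptyset$ for every junction $B$. This has two consequences. First, no block of a chain has an outer link in its set $I_B$. Second, for every junction $B$, each link of $I_B$ is an outer link of a chain.

For a chain $C$, let $J_C$ consist of the outer links of $C$ that lie in $I_B$ for the junction $B$ at their other end. The chosen patterns show that $J_C$ is available, so step~3 does not reject. For every junction $B$, use Observation~\ref{o-demands} to select distinct representatives in $I_B$ for its demands. An outer link is incident with only one junction, so all selected links are distinct. Each of them lies in some $J_C$. By Observation~\ref{o-offers}, they lie in pairwise different offers. This gives a matching of $M$ that saturates the demands.

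Now suppose that the procedure accepts. For every demand, select a link that it shares with the offer matched to it. The selected links are distinct, as the offers are pairwise disjoint. By Observation~\ref{o-offers}, the selected outer links of each chain form an available set. Choose patterns for the blocks of the chain accordingly. By Observation~\ref{o-demands}, every junction has a pattern $(I,\emptyset)$ in which $I$ consists of selected links. Choose such a pattern.

These patterns agree on links within a chain by condition~i), and on outer links by conditions~ii) and~iii). They also agree on links between two junctions, as such links are never selected. By Lemma~\ref{l-patterns}, $W$ is coverable.
\end{proof}

\subsection{Running Time Analysis}\label{s-time}

Every edge of $G$ contributes to the congestion of at least one edge of any spanning tree. So an instance with $k=4$ and more than $4(n-1)$ edges has no solution. We perform this test on the input graph and on every instance that we solve, and may then assume that $m=O(n)$.

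\begin{lemma}\label{l-time}
For $k=4$, {\sc Spanning Tree Congestion with Labels} can be solved in time $O(n^7)$ on $3$-edge-connected graphs.
\end{lemma}

\begin{proof}
We run the dynamic program of Section~\ref{s-structural} with the covering procedure. This is correct by Observation~\ref{o-cover} and Lemma~\ref{l-procedure}. By Lemma~\ref{l-list}, the $O(n^2)$ light sets can be listed in time $O(n^4)$. We store sets as characteristic vectors. There are $O(n^2)$ relevant pairs, so it suffices to perform one covering step in time $O(n^5)$.

We find the regions and the maximal tight subsets of $W$ by comparing all pairs of light sets. We find the split regions by computing $d(A\setminus X)$ for every region $A$ and every tight set $X\subseteq A$. This takes time $O(n^5)$ and yields the blocks.

A branch has at most four stems. So, over all blocks, there are $O(n^2)$ possible tiles with their roles, and they can be read off from the list of branches. For each block, we store in a trie all unions of at most two disjoint tiles, together with the sets $I$ and $O$ that they contribute. A tiling has at most four tiles. Hence we obtain all patterns by looking up, for each stored union, its complement in the block. This takes time $O(n^5)$ in total.

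Finally, $M$ has $O(n)$ vertices and edges, so steps~3--5 take time $O(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-four}]
A bridge belongs to every spanning tree, has congestion~$1$, and does not affect the congestion of other edges. So we delete all bridges and treat each component separately. Each component is $2$-edge-connected. We give all its edges capacity~$4$ and apply the two-cut reduction rule until it rejects or the graph is $3$-edge-connected. We solve the final instance, and the instances in step~3 of the rule, by Lemma~\ref{l-time}. This is correct by Lemma~\ref{l-rule}.

The rule is applied at most $n$ times, and the number of edges stays $O(n)$. Step~1 of the rule takes time $O(n^3)$ if we try all pairs of edges. The sets $X$ that the rule removes are pairwise disjoint, so all calls to Lemma~\ref{l-time} together take time $O(n^7)$.
\end{proof}

\noindent
All proofs above are constructive, so the algorithm also returns a spanning tree of congestion at most~$4$ if there is one.

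\section{The Problem for Graphs of High Edge Connectivity}\label{s-high}

We now let $k$ be arbitrary and assume that $G$ is $(k-1)$-edge-connected. We keep the notation of Section~\ref{s-structural} and fix a relevant pair $(S,s)$ with $W=S\setminus\{s\}$. For $k\geq 5$ no matching is needed, because the regions that matter overlap only along paths and cycles. A set {\it straddles} a set $A$ if it has vertices both inside and outside $A$.

\begin{lemma}\label{l-degree}
Let $k\geq 5$, let $Z\subseteq W$, and let $A$ be a region of $Z$ that contains a branch. Then $A$ meets at most two other regions of $Z$. Moreover, in any family of pairwise disjoint branches, at most two members straddle $A$.
\end{lemma}

\begin{proof}
The stem of a branch in $A$ joins $A$ to $s$. Hence at most $k-1$ edges join $A$ to $W\setminus A$. By Lemma~\ref{l-uncross}~ii), a light subset of $W$ that straddles $A$ contains both ends of at least $q=\lceil (k-2)/2\rceil$ of these edges. As $k\geq 5$, we have $3q\geq k$. This proves the second statement.

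Every other region that meets $A$ straddles $A$. So the first statement follows in the same way, provided that no edge of $\partial(A)$ has both ends in two distinct regions $B$ and $B'$. If there were such an edge, then $B\cap B'$ would straddle $A$. But $B\cap B'$ is tight by Lemma~\ref{l-uncross}~iii), which contradicts Lemma~\ref{l-uncross}~i).
\end{proof}

\begin{theorem}\label{t-high}
Given an integer $k$ and a connected simple graph $G$ that is $(k-1)$-edge-connected, one can decide in polynomial time whether $\stc(G)\leq k$.
\end{theorem}

\begin{proof}
By~\cite{OtachiBL10} and Theorem~\ref{t-four}, we may assume that $k\geq 5$. We may also assume that $k\leq m$, as $\stc(G)\leq m$. We give all edges capacity $k$. By Section~\ref{s-structural}, it suffices to perform the covering step in polynomial time.

Let ${\cal Z}$ consist of $W$ and all sets $A\setminus(Q_1\cup\cdots\cup Q_j)$, where $0\leq j\leq 8$ and $A,Q_1,\ldots,Q_j$ are light subsets of $W$. By Lemma~\ref{l-list}, the size of ${\cal Z}$ is bounded by a polynomial in $n$ that does not depend on $k$. We decide which sets $Z\in{\cal Z}$ are coverable, in order of increasing size. Let $Z\neq\emptyset$.

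\medskip
\noindent
{\bf Case 1.} $Z$ is light. Then $Z$ is coverable if and only if $Z\setminus P$ is coverable for some branch $P\subseteq Z$. Each such set $Z\setminus P$ is a smaller member of ${\cal Z}$.

\medskip
\noindent
{\bf Case 2.} $Z$ is not light. Let $A_1,\ldots,A_t$ be the regions of $Z$ that contain a branch. They are proper subsets of $Z$, and every branch in $Z$ lies in one of them. If they do not cover $Z$, then $Z$ is not coverable. Otherwise the sets $C_i=A_i\setminus(A_1\cup\cdots\cup A_{i-1})$ are pairwise disjoint and cover $Z$. By Lemma~\ref{l-degree}, each $C_i$ is obtained from $A_i$ by removing at most two regions.

A {\it state} of $i$ is a family ${\cal F}$ of at most six pairwise disjoint branches in $Z$, each straddling $C_i$, such that $C_i\setminus\bigcup{\cal F}$ is coverable. The latter set is a member of ${\cal Z}$ that is smaller than $Z$. So we can list all states in polynomial time. States ${\cal F}_1,\ldots,{\cal F}_t$ are {\it compatible} if, for all $i$ and $j$, every member of ${\cal F}_i$ that meets $C_j$ belongs to ${\cal F}_j$. We claim that $Z$ is coverable if and only if compatible states exist.

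Given a partition of $Z$ into branches, let ${\cal F}_i$ consist of those that straddle $C_i$. Each of them straddles $A_i$ or one of the at most two regions removed from $A_i$. Hence $|{\cal F}_i|\leq 6$ by Lemma~\ref{l-degree}. The rest of $C_i$ is a union of branches of the partition. So the families ${\cal F}_i$ are states, and they are compatible.

Conversely, take compatible states. If two members of ${\cal F}_1\cup\cdots\cup{\cal F}_t$ share a vertex, say in $C_i$, then both belong to ${\cal F}_i$, and so they are equal. Hence these branches are pairwise disjoint. They leave exactly $C_i\setminus\bigcup{\cal F}_i$ uncovered in each $C_i$, and this set is coverable. This proves the claim.

By Lemma~\ref{l-degree}, the intersection graph of $A_1,\ldots,A_t$ is a disjoint union of paths and cycles. A branch that meets $C_i$ and $C_j$ lies in some $A_h$, which then meets $A_i$ and $A_j$. So compatibility only restricts pairs of regions at distance at most~$2$ in this graph. We can therefore search for compatible states by dynamic programming along each path and cycle, remembering the states of the first two and of the latest two regions. This takes polynomial time.
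\end{proof}

\section{Open Problems}\label{s-open}

Two questions remain. First, how fast can {\sc $4$-Spanning Tree Congestion} be solved? We have not tried to optimize the exponent in Theorem~\ref{t-four}, and congestion at most~$3$ can be tested in linear time~\cite{OtachiBL10}.

Second, how much can the connectivity assumption in Theorem~\ref{t-high} be weakened? In particular, can $\stc(G)\leq k$ be tested in polynomial time on $(k-2)$-edge-connected graphs for all sufficiently large $k$?

\begin{thebibliography}{99}

\bibitem{AtaligCDKLSZ26}
S.~Atalig, M.~Chrobak, C.~D\"urr, P.~Kolman, H.~Luu, J.~Sgall and G.~Zhu,
Two complexity results on spanning-tree congestion problems, arXiv:2601.10881, 2026.

\bibitem{BodlaenderFGOL12}
H.~L.~Bodlaender, F.~V.~Fomin, P.~A.~Golovach, Y.~Otachi and E.~J.~van Leeuwen,
Parameterized complexity of the spanning tree congestion problem, Algorithmica 64 (2012) 85--111.

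\bibitem{CochefertCGKP16}
M.~Cochefert, J.-F.~Couturier, P.~A.~Golovach, D.~Kratsch and D.~Paulusma,
Parameterized algorithms for finding square roots, Algorithmica 74 (2016) 602--629; arXiv:1310.5469.

\bibitem{DinitzN95}
Y.~Dinitz and Z.~Nutov,
A 2-level cactus model for the system of minimum and minimum+1 edge-cuts in a graph and its incremental maintenance, Proc.\ STOC 1995, 509--518.

\bibitem{HenzingerW96}
M.~Henzinger and D.~P.~Williamson,
On the number of small cuts in a graph, Information Processing Letters 59 (1996) 41--44.

\bibitem{HershkowitzH26}
D~E.~Hershkowitz and R.~Z.~Huang,
Flows in high degree places: sublinear spanning tree congestion, arXiv:2611.12827, 2026.

\bibitem{LampisMNOVV25}
M.~Lampis, V.~Mitsou, E.~Nemery, Y.~Otachi, M.~Vasilakis and D.~Vaz,
Parameterized spanning tree congestion, Proc.\ MFCS 2025.

\bibitem{Lowenstein10}
C.~L\"owenstein,
In the Complement of a Dominating Set, PhD thesis, TU Ilmenau, 2010.

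\bibitem{LuuC25}
H.~Luu and M.~Chrobak,
Better hardness results for the minimum spanning tree congestion problem, Algorithmica 87 (2025) 148--165.

\bibitem{Ostrovskii04}
M.~I.~Ostrovskii,
Minimal congestion trees, Discrete Mathematics 285 (2004) 219--226.

\bibitem{Otachi26}
Y.~Otachi,
Spanning tree congestion of proper interval graphs, arXiv:2602.13756, 2026.

\bibitem{OtachiBL10}
Y.~Otachi, H.~L.~Bodlaender and E.~J.~van Leeuwen,
Complexity results for the spanning tree congestion problem, Proc.\ WG 2010, LNCS 6410, 3--14.

\bibitem{Simonson87}
S.~Simonson,
A variation on the min cut linear arrangement problem, Mathematical Systems Theory 20 (1987) 235--252.

\end{thebibliography}

\end{document}
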